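# Sigma-model anomalies in general D=4, N=1 Type IIB orientifolds and a modular correction to the gravitational coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the complete open-string σ-model anomaly polynomial of toroidal Type IIB orientifolds with D9-branes and parallel D5-branes. The point group may be non-Abelian, and Wilson lines and brane positions are arbitrary. Twisted RR axions cancel every term that involves a gauge field, apart from two explicit remainders, which come from fixed tori and from the five-brane vector multiplets. A $Z_6$ example shows that the second remainder can defeat the Green-Schwarz mechanism even for a plane rotated by all twists. For $Z_3$ and $Z_7$ we add the closed strings and find an obstruction to the full continuous symmetry. For $Z_3$ we construct an exponentially small correction to the gravitational coupling which cancels the known σ-gravitational mismatch for the discrete group $\Gamma(3)^3$. We then derive exactly this correction from the proposed heterotic dual.

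## 1 Introduction

The untwisted Kähler moduli $T_i$ of an orbifold carry an action of $SL(2,\mathbf R)^3$. It rotates the fermions chirally and is therefore anomalous. In heterotic models a discrete subgroup is T-duality. Its anomaly is removed by a Green-Schwarz (GS) shift of the dilaton [1], together with threshold corrections from twists that fix a torus [2].

Ibáñez, Rabadán and Uranga [3] found that in $Z_N$ orientifolds the mixed σ-gauge anomalies can be cancelled by twisted RR axions. They treated planes rotated by all twists and, for even $N$, the nine-brane gauge factors. On the basis of two $Z_3$ examples they expected the mechanism to persist for other brane configurations. Klein [4] extended it to planes not fixed by an order-two twist, with the five-branes at the origin.

The gravitational anomaly has been harder to understand. Lalak, Lavignac and Nilles [5] showed that the shifts fixed by the gauge anomalies fail to cancel it in the $Z_3$ and $Z_7$ models. They read this as a difficulty for heterotic/Type I duality, unless some non-perturbative correction to the $R^2$ coupling exists. Scrucca and Serone [6] found complete cancellation in the same two models, assuming a form for the vertex operator of the composite connection. Their result requires an effective modular weight for the twisted fields, which they left unexplained.

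We go beyond these results in three ways.

**i)** We give one formula, eq. (3.14), for all open-string anomalies. It covers non-Abelian point groups, Wilson lines, arbitrary five-brane positions and any number of composite connections. It determines the axion shifts and isolates what they leave uncancelled. An example shows that the expectation of [3] is false in general.

**ii)** For $Z_3$ and $Z_7$ we compute the total remainder, eq. (3.19), for arbitrary twisted modular weights. It contains a pure σ-model term which survives even for the weights required in [6].

**iii)** For $Z_3$ we find the correction whose existence was left open in [5]. It is the logarithm of a determinant of theta functions, eq. (4.3), and it accounts for the effective weight of [6].

Section 2 fixes the notation. Section 3 derives the anomaly polynomial and its consequences. Section 4 treats the discrete symmetry of the $Z_3$ model, and Section 5 concludes.

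## 2 Sigma-model anomalies and Green-Schwarz terms

The transformations are

$$T_i\to\frac{a_iT_i-ib_i}{ic_iT_i+d_i},\qquad \lambda_i\equiv\log(ic_iT_i+d_i). \tag{2.1}$$

A chiral field of modular weights $n^i$ is multiplied by $\exp\sum_i n^i\lambda_i$.

Let $x_i$ be the first Chern form of the composite connection on a field of weight one. It is proportional to $dT_i\wedge d\bar T_i/(T_i+\bar T_i)^2$, so

$$x_i^2=0 . \tag{2.2}$$

Put $s=x_1+x_2+x_3$. The fermion of a chiral multiplet sees the curvature $w=\frac12\sum_i(1+2n^i)x_i$. Gauginos and the gravitino see $w=-s/2$.

We define the anomaly by the family index theorem, as is standard for σ-models [7]. A left-handed fermion contributes the six-form part of

$$e^{w}\,{\rm tr}\,e^{F}\,\hat A,\qquad \hat A=1-p_1/24 , \tag{2.3}$$

to the anomaly polynomial $I$. The gravitino contributes $3w^3/6+21wp_1/24$. The six-form part is understood in every formula for $I$, and a superscript $(k)$ denotes a $k$-form part.

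The usual coefficients appear in $I$ as $\frac12\sum_ix_i\,(\sum_a b_a^i\,{\rm tr}_aF^2-b^i_{\rm grav}\,p_1/24)$. Here ${\rm tr}_a$ is the fundamental trace for $SU$ and $USp$, and half the vector trace for $SO$. Thus

$$b^i_a=-C(G_a)+\sum_r T_a(r)(1+2n^i_r). \tag{2.4}$$

These anomalies cancel if the holomorphic couplings transform as [1,8]

$$\delta f_a=-\sum_ib^i_a\lambda_i,\qquad \delta f_{\rm grav}=-\sum_ib^i_{\rm grav}\lambda_i , \tag{2.5}$$

where ${\rm Re}f_a=8\pi^2/g_a^2$ at tree level and $f_{\rm grav}$ is normalized in the same way.

An axion contributes a product $X^{(2)}X^{(4)}$. The two-form is linear in the $x_i$ and the $U(1)$ curvatures, and specifies how the axion shifts. The four-form specifies its coupling. By GS cancellation we mean that $I$ is a sum of such products over the closed-string axions, with the non-Abelian part of each $X^{(4)}$ given by the disk coupling [9,10,11].

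## 3 σ-model anomalies in compact orientifolds

### 3.1 The models

Let a space group act on $V=\mathbf C^3$, with lattice $L$ and finite point group $P\subset SU(3)$. When $P$ mixes several planes we identify their moduli, so that $x={\rm diag}(x_1,x_2,x_3)$ commutes with $P$. We consider two classes.

**A)** The order $|P|$ is odd and there are only D9-branes.

**B)** Every $g\in P$ preserves the third plane and acts on it by a phase $g_3$ with $g_3^3=1$. There are D9-branes and D5-branes parallel to this plane, with the projection of [12]. The five-brane coupling $f=T_3$ breaks the third $SL(2,\mathbf R)$ classically, so we set $x_3=0$.

These classes contain all the models of [3]. They also contain $Z_3\times Z_3$, $Z_3\times Z_6$, $\Delta(27)$ and $Z_7\rtimes Z_3$.

The D9 Chan-Paton space $E_9$ is an orthogonal representation of the space group, up to signs. Each stack of D5-branes carries a symplectic representation $E_5$ of its stabilizer, with the same signs. Wilson lines are the action of $L$. The massless left-handed fermions are the invariants in the following spaces, with the modular weights of [3].

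| Multiplet | Space | $w$ |
|---|---|---|
| 99 vector | $\Lambda^2E_9$ | $-s/2$ |
| $C^9_j$ | $\Lambda^2E_9\otimes V_j$ | $s/2-x_j$ |
| 55 vector | $S^2E_5$ | $-s/2$ |
| $C^5_3$ | $S^2E_5\otimes V_3$ | $s/2$ |
| $C^5_j$, $j=1,2$ | $\Lambda^2E_5\otimes V_j$ | $x_j-s/2$ |
| $C^{95}$ | $E_9\otimes E_5\otimes V_3$ | $0$ |

Here $V_j$ is the $j$-th plane. In the last row $V_3$ stands for $V_3^{-1/2}$, since $g_3^3=1$.

Let $z$ be a fixed point of $g$ on the torus. Write $\gamma_9,\gamma_5$ for the matrices of the space-group element which has rotation $g$ and fixes $z$. Define

$$Y_p(g,z)={\rm tr}(\gamma_pe^F),\qquad \tilde Y_p(g,z)={\rm tr}(\gamma_p^2e^{2F}),\qquad p=9,5 .$$

The five-brane traces are zero if no five-brane passes through $z$. Signs $\epsilon$ are defined by $\gamma_p(h,z)^2=\epsilon(h,z)\gamma_p(h^2,z)$.

### 3.2 The triangle anomaly as a sum over fixed points

Let $I'$ be the open-string polynomial computed with $w$ reversed in the two $S^2E_5$ rows of the table. Since $s^3=0$ in class B, the true polynomial is

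$$I_{\rm open}=I'+I_V,\qquad I_V=s\,\big[{\rm ch}(C^5_3)-{\rm ch}(55\ {\rm vector})\big]\hat A . \tag{3.1}$$

So $I_V$ is twice the σ-dependent anomaly of the fields in the six-dimensional five-brane vector multiplet. In class A it is absent. After the reversal, the 55 charges are the 99 charges with $x\to-x$.

Introduce

$$D_g(x)=e^{-s/2}\det(ge^x-1),\qquad d_g=g_3^{-1}-g_3,\qquad R={\rm diag}(-1,-1,1), \tag{3.2}$$

and write $D_g=D_g(0)$. This number is imaginary. If it is non-zero, $g$ has $n_g=-D_g^2$ fixed points. In terms of the eigenvalues $g_j$, eq. (2.2) gives

$$D_g(x)D_g(-x)=\prod_j\big(g_j^2-2g_j\cosh x_j+1\big)=D_g^2 . \tag{3.3}$$

This identity is what makes the factorization exact in $x$.

To include Wilson lines we need a trace formula. Let $W$ be a unitary representation of the space group that commutes with $F$, and let $W^L$ be its lattice-invariant part. If $D_g\neq0$, then

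$${\rm tr}_{W^L}(g\,e^F)=\frac1{n_g}\sum_z{\rm tr}_W\big((g,z)\,e^F\big). \tag{3.4}$$

To prove it, decompose $W$ into characters of $L$. Only the $g$-invariant characters contribute to the traces, and these are the characters of $L/(1-g)L$. This group also labels the fixed points. The average over $z$ therefore keeps only the trivial character. The same argument applies to the two-torus wrapped by a five-brane, which contains three fixed points when $g_3\ne1$.

A conjugate fermion contributes the opposite six-form. We may thus replace each character by half its difference with the conjugate. For the 99 fields,

$$\big[e^{-s/2}+e^{s/2}{\rm tr}(ge^{-x})\big]-\big[e^{s/2}+e^{-s/2}{\rm tr}(g^{-1}e^{x})\big]=D_g(-x).$$

The characters of $S^2E$ and $\Lambda^2E$ are $(Y^2\pm\tilde Y)/2$. In the 55 sector the relative sign between these two turns $g$ into $Rg$ in the coefficient of $\tilde Y_5$. Projecting with $|P|^{-1}\sum_g$ gives

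$$I'=\frac{\hat A}{4|P|}\sum_g\Big\{\frac{D_g(-x)}{n_g}\sum_z(Y_9^2-\tilde Y_9)+\frac13\sum_z\big[D_g(x)Y_5^2+D_{Rg}(x)\tilde Y_5-2d_gY_9Y_5\big]\Big\}. \tag{3.5}$$

When $D_g=0$, the first term is to be read as $2D_g(-x)\,{\rm tr}_{(\Lambda^2E_9)^L}(ge^F)$. The five-brane terms vanish when $g_3=1$.

Let $I_{\rm fix}$ collect the terms of (3.5) whose factor $D_g(\pm x)$ or $D_{Rg}(x)$ vanishes at $x=0$. Each is divisible by the $x_j$ of an unrotated direction. In particular, the identity contributes a multiple of $x_1x_2x_3$.

We sort the other terms by closed-string sector. An annulus term $YY$ belongs to the sector $g$, and a Möbius term $\tilde Y(h,z)$ belongs to $g=h^2$. Either $g$ has isolated fixed points, or we are in class B and $g$ fixes tori transverse to the five-branes. We factorize both cases by the method that [11,6] used for Abelian groups.

### 3.3 Green-Schwarz cancellation: isolated fixed points

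In class B put

$$K_g(x)=D_g(x)/d_g=e^{-s/2}g_3^{-1}{\det}_\perp(ge^x-1),$$

where $\det_\perp$ refers to the first two planes. From (3.3) and $d_g^2=-3$,

$$\frac{D_g(-x)}{n_g}=\frac{-1}{D_g(x)},\quad \frac{D_g(x)}3=\frac{-K_g(x)^2}{D_g(x)},\quad \frac{d_g}3=\frac{-K_g(x)}{D_g(x)},\quad \frac{D_{Rh}(x)}3=\frac{-K_{h^2}(2x)}{D_h(x)} .$$

Define $Y=Y_9-K_g(x)Y_5$, or $Y=Y_9$ in class A. The annulus terms at $(g,z)$ add up to $-Y^2/D_g(x)$. The Möbius terms at $(h,z)$ add up to $\epsilon\,Y(h^2,z)|_{2F,2x}/D_h(x)$.

Halving all curvatures divides a six-form by 8, and changes $\hat A$ into $\hat A(1+p_1/32)$. Also,

$$D_{h^2}(x)=D_h(x/2)\,e^{-s/4}\det(1+he^{x/2}).$$

The Möbius terms in the sector $(g,z)$ may therefore be replaced by $2OY/D_g(x)$, where

$$O(g,z)=4\Big(1+\frac{p_1}{32}\Big)\sum_{h^2=g,\ hz=z}\epsilon(h,z)\,e^{-s/4}\det(1+he^{x/2}). \tag{3.6}$$

With $Q=Y-O$, the sector contributes

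$$-\frac{\hat A}{4|P|}\,\frac{Q^2-O^2}{D_g(x)} . \tag{3.7}$$

The condition $Q^{(0)}=0$ reads

$${\rm tr}\gamma_9-K_g(0)\,{\rm tr}\gamma_5=4\sum_h\epsilon(h,z)\det(1+h). \tag{3.8}$$

This is the local tadpole condition, which removes the ${\rm tr}F^3$ term at each fixed point [13,14]. We impose it from now on. It gives ${\rm tr}\gamma_9=-4$ for $Z_3$ and $4$ for $Z_7$. For the order-three twist of $Z_6$, with $\gamma^3=1$, it gives ${\rm tr}\gamma_9+3\,{\rm tr}\gamma_5=-16$ at the origin of the first two planes and $-4$ elsewhere. These agree with [13], up to the sign convention for $\gamma$.

The $Q^2$ term is now a single product,

$$-\frac{1}{2|P|D_g}\;Q^{(2)}\Big[Q^{(4)}-\frac14{\rm tr}\Big(x\frac{g+1}{g-1}\Big)Q^{(2)}\Big]. \tag{3.9}$$

The non-Abelian part of the bracket is $\frac12{\rm tr}(\gamma_9F^2)-\frac12K_g(0){\rm tr}(\gamma_5F^2)$. This is the disk coupling of the twisted axion at $z$, so (3.9) is a GS term. The shift of the axion is given by

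$$\begin{aligned}Q^{(2)}={}&{\rm tr}(\gamma_9F)-K_g(0)\,{\rm tr}(\gamma_5F)\\&-\frac12K_g(0)\,{\rm tr}\gamma_5\;{\rm tr}\Big(x\frac{g+1}{g-1}\Big)-\sum_h\epsilon\det(1+h)\,{\rm tr}\Big(x\frac{h-1}{h+1}\Big).\end{aligned} \tag{3.10}$$

The first line is the known $U(1)$ shift [9] and the second is the σ-model shift. For odd $Z_N$ the eigenvalues of $(h-1)/(h+1)$ are $i\tan\pi kv_j$, which recovers the tangent found in [3].

### 3.4 Green-Schwarz cancellation: fixed tori

Now let $g$ fix a direction transverse to the five-branes, with $g_3\neq1$. Then $g$ has order three. Put $u=Rg^{-1}$, so that $D_u=2d_g$.

Three terms of this sector lie outside $I_{\rm fix}$: the 95 annulus, the 55 Möbius term with $h=g^{-1}$, and the 99 Möbius term with $h=u$. On a fixed torus $Z$ the trace $Y_9$ is constant. Let $Y_5(Z)$ be the sum of $Y_5$ over the five-branes that cross $Z$, and define

$$O_9=4\Big(1+\frac{p_1}{32}\Big)\frac{\epsilon(g^{-1})D_u(x/2)}{d_g},\qquad O_5=-4\Big(1+\frac{p_1}{32}\Big)\sum_{z\in Z,\ uz=z}\frac{\epsilon(u,z)\,d_g}{D_u(x/2)} . \tag{3.11}$$

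The last sum is empty if $u\notin P$. Set $Q_9=Y_9-O_9$ and $Q_5=Y_5(Z)-O_5$. After the same halving of curvatures, the three terms add up to

$$\frac{\hat A}{2|P|d_g}\,(Q_9Q_5-O_9O_5). \tag{3.12}$$

The two tadpole conditions are $Q_9^{(0)}=Q_5^{(0)}=0$, that is, ${\rm tr}\gamma_9=8\epsilon$ and $\sum{\rm tr}\gamma_5=-2\sum_z\epsilon$. For $Z_6'$ they give the traces $\pm8$ of [13]. When they hold, the first term of (3.12) is

$$\frac1{2|P|d_g}\big(Q_5^{(2)}Q_9^{(4)}+Q_9^{(2)}Q_5^{(4)}\big). \tag{3.13}$$

These are the two exchanges that cancel the mixed 95 $U(1)$ anomalies [9,11], now with σ-model shifts included.

All terms of (3.5) have been accounted for. **For every model of class A or B that satisfies the tadpole conditions,**

$$\boxed{\,I_{\rm open}=I_{GS}+I_{\rm fix}+I_V+I_O\,} \tag{3.14}$$

Here $I_{GS}$ is the sum of (3.9) and (3.13) over twists and fixed loci, and it is cancelled by the twisted axions. The term $I_O$ is the sum of the $O^2$ and $O_9O_5$ terms. It contains no gauge field and does not depend on the brane configuration.

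### 3.5 Non-Abelian groups, Wilson lines and non-coincident branes

**i) Odd order.** Here $I_V=0$, and the σ-model shift in (3.10) is independent of the Wilson lines.

For a fixed direction $\ell$, let $P_\ell\subset SU(2)$ be its pointwise stabilizer. The terms of (3.5) with $g\in P_\ell$ are $|P_\ell|/|P|$ times the polynomial of the $N=2$ model $T^6/P_\ell$. In that model (2.4), evaluated for the plane $\ell$, is the beta-function coefficient $\beta_a(\ell)$. Hence

$$b^i_a=b^i_a\big|_{GS}+\sum_\ell\frac{|P_\ell|}{|P|}\,\beta_a(\ell), \tag{3.15}$$

where $\ell$ runs over the fixed directions whose modulus is $T_i$. The last term has the form that threshold corrections cancel in heterotic orbifolds [2]. If there is no such direction, the twisted axions cancel $b_a^i$ for any Wilson lines.

As a non-Abelian check take $P=Z_7\rtimes Z_3$ and $E_9=8\cdot\mathbf 1+4V+4\bar V$. The gauge group is $SO(8)\times U(4)$, with matter

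$$(8,\bar4)+(1,10)+2(1,6)+(1,15)+(1,1).$$

There is one modulus, and (2.4) summed over the three planes gives $b=(-14,1)$.

In (3.15), the GS part is one third of the $Z_7$ anomaly [3] restricted to this group, namely $(-2,1)$. There are seven fixed directions, each with $P_\ell=Z_3$. Their $N=2$ model has group $SO(16)\times U(8)$ and $\beta=(-12,6)$. The $SU(4)$ embeds with indices $(1,2)$, so the last term is $(-12,0)$. The two parts add up to $(-14,1)$.

**ii) Even order.** Consider a modulus $T_i$ whose plane is rotated by all twists. By (3.14), its non-Abelian anomalies cancel if and only if the vector

$$v_a=\begin{cases}2\,[T_a(C^5_3)-C(G_a)]&\text{for five-brane factors}\\0&\text{for nine-brane factors}\end{cases} \tag{3.16}$$

is a linear combination of the axion couplings.

Apply (3.4) to $I_V$ and average over $g\leftrightarrow g^{-1}$, which replaces $g_3-1$ by $-3/2$. The non-Abelian part becomes

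$$-\frac{s}{2|P|}\sum_{g:\,g_3\ne1}\ \sum_z Y_5^{(4)}(g,z)\Big[{\rm tr}\gamma_5+2\sum_{h^2=g,\ hz=z}\epsilon(h,z)\Big]. \tag{3.17}$$

Take the $Z_6$, $Z_6'$ and $Z_{12}$ models of [3], which have no Wilson lines and all five-branes at the origin. The roots $h$ and $Rh$ have opposite $\epsilon$, and ${\rm tr}\gamma_5$ vanishes unless $g$ has order three. In the order-three sectors the five-branes and nine-branes couple to independent combinations of axions. So in these models the five-brane anomalies also cancel.

**iii) A counterexample.** This independence is lost when the five-branes occupy all fixed points. Take $Z_6$, generated by $R$ and $g=\omega\cdot\mathbf1$, with $\omega=e^{2\pi i/3}$. Choose the following multiplicities for the eigenvalues $(1,\omega,\omega^2)$ of $\gamma(g)$:

- $(4,14,14)$ for the D9-branes;
- $(4,6,6)$ for the D5-branes at the origin;
- $(2,0,0)$ for the D5-branes at each of the other eight fixed points in the first two planes.

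In the first two cases let $\gamma(R)$ have equally many eigenvalues $\pm i$ in each eigenspace. There are 32 branes of each kind, and the twists of order two and six are traceless. The remaining tadpoles cancel because $-10+3(-2)=-16$ and $-10+3\cdot2=-4$. Brane distributions of this type appear in [15].

The gauge group is

$$[U(2)\times U(7)^2]_9\times[U(2)'\times U(3)^2\times USp(2)^4]_5 .$$

In $b^1_a$ the fields $C_1$ and $C_2$ cancel each other, and $C^{95}$ does not contribute. The fields $C_3$ are one bifundamental for each pair of unitary factors on the same stack. The $USp(2)$ factors have no 55 matter.

Let $m_0$ and $m_J$, $J=1,\dots,4$, be the $g$-twisted fields at the origin and at the four pairs of other points, summed over the third plane. Put $m=m_0+2\sum_Jm_J$. Eq. (2.4) gives the anomalies, and (3.9) with $K_g(0)=-3$ gives the couplings:

| Factor | $b^1_a$ | $f_a$ |
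|---|---|---|
| $SU(2)$ | $5$ | $S+m$ |
| $SU(7)$ | $-5/2$ | $S-m/2$ |
| $SU(2)'$ | $1$ | $T_3+3m_0$ |
| $SU(3)$ | $-1/2$ | $T_3-3m_0/2$ |
| $USp(2)_J$ | $-2$ | $T_3+3m_J$ |

We have averaged over the two $SU(7)$ factors and over the two $SU(3)$ factors. This removes the axions of the order-six twist, which couple to the members of each pair with opposite signs and to nothing else. The order-two twist has no such coupling.

The combination $f_2-f_7+f_{2'}+3f_3-\sum_Jf_J$ vanishes identically. The same combination of anomalies is

$$5+\tfrac52+1-\tfrac32+8=15\neq0 ,$$

in agreement with (3.16). Hence **no shift of the twisted axions, of $S$ or of $T_3$ cancels this anomaly**, although every twist rotates the first plane.

The gauge anomalies provide a check on the couplings. Give the D9 eigenspaces $(1,\omega,\omega^2)$ the $U(1)$ charges $(0,1,-1)$. The mixed anomalies with the five rows are $(-21,\frac{21}2,-7,\frac72,-7)$, and their combination vanishes as it must.

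### 3.6 Gravitational and pure σ-model anomalies

We now add the closed strings for $P=Z_N$ with $N=3,7$, where no twist fixes a torus. The twist vectors are $v=\frac13(1,1,-2)$ and $\frac17(1,2,-3)$. Wilson lines are allowed.

Only the identity contributes to $I_{\rm fix}$. With $\nu=\dim(\Lambda^2E_9)^L$, it gives $I_{\rm fix}=-\nu\,x_1x_2x_3/2N$. From (3.6) and (3.7),

$$I_O=\frac4N\Big(1+\frac{p_1}{48}\Big)\sum_{k=1}^{N-1}\prod_j4\sin^2(\pi kv_j)\coth\Big(i\pi kv_j+\frac{x_j}4\Big)=\frac{4(N-1)}N\,x_1x_2x_3-\frac{p_1}{48}\sum_ib_O^ix_i . \tag{3.18}$$

Here $b^1_O=\frac{16}N\sum_k\sin(2\pi kv_2)\sin(2\pi kv_3)$, and cyclically. By orthogonality, $b_O^i=8$ for $Z_3$ and $0$ for $Z_7$.

A neutral chiral field with $q^i=1+2n^i$ contributes

$$\tfrac18\,q^1q^2q^3\,x_1x_2x_3-\frac{p_1}{48}\sum_iq^ix_i .$$

The dilatino has $q=(1,1,1)$. Up to permutations, the three $T_i$ have $(-3,1,1)$ and the six off-diagonal moduli of $Z_3$ have $(-1,-1,1)$. Including the gravitino, the untwisted closed strings give

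$$Z_3:\ -\tfrac58x_1x_2x_3-\tfrac{19}{48}p_1s,\qquad\quad Z_7:\ -\tfrac{11}8x_1x_2x_3-\tfrac{21}{48}p_1s .$$

There are 27 and 21 twisted multiplets respectively, and we leave their charges $q_\alpha^i$ free. Adding all contributions gives, for both groups,

$$I-I_{GS}=\Big[-\frac{\nu+8}{2N}+\frac18\sum_\alpha(1+q^1_\alpha q^2_\alpha q^3_\alpha)\Big]x_1x_2x_3-\frac{p_1}{48}\sum_{\alpha,i}(1+q^i_\alpha)\,x_i . \tag{3.19}$$

Fields that transform by a shift have $q=1$. The last term then gives the mismatches 54 and 42 found in [5], and shows that Wilson lines do not change them.

For weight $-1$, so that $q=-1$, every mixed anomaly cancels, as in [6]. But the term $-(\nu+8)x_1x_2x_3/2N$ remains. It is $1/N$ times the composite anomaly of the parent $N=4$ theory, of the kind studied by Marcus [16]. A possible term of this form was noticed and discarded in the heterotic analysis of [17].

Without Wilson lines, no other choice of GS terms can remove (3.19). All fixed points are then equivalent, so only the summed shift in each twisted sector matters. The couplings of the dilaton ($k=0$) and the twisted axions to the non-Abelian factors form the matrix $\cos(2\pi ka/N)$, with $0\le k,a\le(N-1)/2$. It is invertible. The non-Abelian anomalies therefore force the shifts (3.10) and forbid a dilaton shift.

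The matrix $\sin(2\pi ka/N)$, with $k,a\geq1$, is also invertible. We can thus set the $U(1)$ curvatures equal to combinations of the $x_i$ for which every $Q^{(2)}$ vanishes. This substitution kills every admissible GS term and leaves (3.19) unchanged.

Complete cancellation therefore requires (3.19) to vanish. With $\nu=496$, this means

$$\sum_\alpha(1+q_\alpha^1q_\alpha^2q_\alpha^3)=672\ \ (Z_3),\qquad 288\ \ (Z_7).$$

If $|q^i_\alpha|\le2$, the sum is at most 243 and 189 respectively. So **no twisted weights in the range $-\frac32\le n\le\frac12$ allow a complete GS cancellation for $SL(2,\mathbf R)^3$**. This range contains the assignments of [3,5,6].

## 4 Twisted/untwisted moduli mixing and the discrete symmetry

A discrete subgroup allows further holomorphic counterterms. We consider the $Z_3$ model without Wilson lines, with gauge group $U(12)\times SO(8)$ and vanishing off-diagonal moduli. Its twisted fields $M_z$ are labelled by $z\in(\mathbf Z/3)^3$, and they have $q=1$.

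### 4.1 The corrected coupling

Eq. (3.9) gives $Q^{(4)}=\frac12({\rm tr}_{\bf 8}F^2-{\rm tr}_{\bf 12}F^2)+p_1/8$ at $x=0$. The dilaton couples to $\frac12{\rm tr}_{\bf 32}F^2-p_1$. With a choice of normalization for the $M_z$, the perturbative couplings are therefore

$$f_{12}=S+M,\qquad f_8=S-2M,\qquad f_{\rm grav}=24S+6M,\qquad M\equiv\tfrac13\sum_zM_z . \tag{4.1}$$

The anomalies are $(b_{12},b_8,b_{\rm grav})=(-3,6,36)$ for each plane. Put $\lambda=\sum_i\lambda_i$. The gauge anomalies require $\delta S=0$ and $\delta M=3\lambda$, which we obtain from $\delta M_z=\lambda/3$. This gives $\delta f_{\rm grav}=18\lambda$, while (2.5) requires $-36\lambda$.

The obvious counterterm, a multiple of $\log\eta(T_i)$, grows linearly with $T_i$. It would change the perturbative couplings (4.1). We need instead a modular form that tends to 1 at large $T_i$. Define

$$\theta_k(T)=\sum_{m,n\in\mathbf Z+k/3}e^{-2\pi T(m^2+mn+n^2)},\qquad k\in\mathbf Z/3 .$$

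These are modular forms of weight one in $\tau=iT$ for the principal congruence subgroup $\Gamma(3)$ [18]. At large ${\rm Re}\,T$ one has $\theta_0\to1$ and $\theta_{\pm1}\simeq3e^{-2\pi T/3}$. Form the $27\times27$ matrix

$$\mathcal M_{zz'}(\varphi)=\varphi_{-z-z'}\prod_{i=1}^3\theta_{z_i-z_i'}(T_i),\qquad\text{and set}\qquad \Theta=\frac{\det\mathcal M(\varphi)}{\prod_z\varphi_z}\bigg|_{\varphi_z=e^{M_z}} . \tag{4.2}$$

The function $\Theta$ has three properties.

1. It is homogeneous of degree zero in $\varphi$. It is therefore unchanged by the $U(1)$ and σ-model shifts, which are common to all $M_z$.
2. Each matrix entry has weight one in each $T_i$. Hence $\delta\log\Theta=27\lambda$ under $\Gamma(3)^3$.
3. As all ${\rm Re}\,T_i\to\infty$ at fixed $M_z$, the matrix tends to ${\rm diag}(\varphi_z)$, because $-2z=z$. Hence $\Theta\to1$ exponentially.

For example, when all $M_z$ are equal the matrix is a tensor product, and

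$$\Theta=\prod_i\big[(\theta_0+2\theta_1)(\theta_0-\theta_1)^2\big]^9(T_i)=1-243\sum_ie^{-4\pi T_i/3}+\dots$$

Now keep $f_{12}$ and $f_8$ as in (4.1), and take

$$\boxed{\,f_{\rm grav}=24S+6M-2\log\Theta\,} \tag{4.3}$$

Then $\delta f_{\rm grav}=18\lambda-54\lambda=-36\lambda$. By (3.19), **all mixed σ-gauge and σ-gravitational anomalies of $\Gamma(3)^3$ now cancel.** Since ${\rm Re}\,T_i$ is an area divided by the string coupling, the correction is invisible in Type I perturbation theory.

The only term left in (3.19) is proportional to $x_1x_2x_3=s^3/6$. For the discrete group it can be removed by a four-derivative coupling proportional to $({\rm Im}\log\Theta)\,s^2$. We do not derive this last coupling from string theory.

### 4.2 Derivation from the heterotic dual

Section 4.1 used no duality assumption, but anomaly cancellation alone does not single out $\Theta$. We now show that the proposed heterotic dual [19,20] gives exactly (4.3).

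That model has the same gauge group and untwisted matter. At each fixed point it has a singlet $\varphi_z$ and an $SO(8)$ spinor $\chi_z$. Their $U(1)$ charges are $4$ and $-2$, and both have weight $-2/3$ in each plane. There are no moduli-dependent thresholds [2], so

$$f_{12}=f_8=S_h,\qquad f_{\rm grav}=24S_h ,$$

where $S_h$ is the heterotic dilaton.

The Yukawa couplings of three $Z_3$ twisted ground states are products of the $\theta_k$ [21]. Up to a constant,

$$W=\tfrac12\sum_{z,z'}\mathcal M_{zz'}(\varphi)\,\chi_z\chi_{z'} .$$

When the untwisted matter vanishes, the $U(1)$ charge forbids higher powers of $\varphi$ in this mass term. The Type I spectrum is reached by giving the singlets expectation values, which makes the spinors massive [20].

Two standard one-loop rules, both consequences of the rescaling anomaly [8], give the low-energy couplings.

- Integrating out real representations $r$ with mass matrix $\mathcal M$ adds $-T_a(r)\log\det\mathcal M$ to $f_a$ and $-\dim r\,\log\det\mathcal M$ to $f_{\rm grav}$.
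- Changing neutral coordinates, with Jacobian $J=\det(\partial\,{\rm old}/\partial\,{\rm new})$, adds $2\log J$ to $f_{\rm grav}$.

In the coordinates $\log\varphi_z$ we find

$$f_{12}=S_h,\qquad f_8=S_h-\log\det\mathcal M,\qquad f_{\rm grav}=24S_h-8\log\det\mathcal M+2\sum_z\log\varphi_z . \tag{4.4}$$

Define

$$M_z=\log\varphi_z+\tfrac1{27}\log\Theta,\qquad S=S_h-M . \tag{4.5}$$

By property 1, $\Theta$ takes the same value on $\varphi_z$ and on $e^{M_z}$, and this change of variables has unit Jacobian. Moreover,

$$\log\det\mathcal M(\varphi)=3M,\qquad \sum_z\log\varphi_z=3M-\log\Theta .$$

Substituting in (4.4) gives $f_{12}=S+M$, $f_8=S-2M$ and eq. (4.3), with no adjustable coefficient.

The $Z_3$ mismatch of [5] is thus what the duality predicts. The missing modular weight is carried by the masses of the spinors. It is lost if the theta functions are replaced by their large-volume limits before the transformation is made.

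The same formula explains the weight needed in [6]. Use $\Theta^{-1/27}\psi_{M_z}$ as the twisted fermions. They have weight $-1$, and the Jacobian $J=\Theta$ removes the last term of (4.3). In perturbation theory $\Theta=1$, so these fermions cannot be distinguished from the original ones.

## 5 Conclusions

The open-string σ-model anomaly of the orientifolds in classes A and B is given by (3.14). Its gauge-dependent part factorizes on the twisted axions, apart from the fixed-torus term and the five-brane vector-multiplet term. The latter can be absorbed in the even-order models of [3], but not for all brane positions.

In the $Z_3$ and $Z_7$ models without Wilson lines, a pure σ-model anomaly prevents a complete GS cancellation for the continuous group over the whole range of twisted weights considered. In the $Z_3$ model the mixed anomalies of $\Gamma(3)^3$ do cancel once the gravitational coupling is corrected as in (4.3).

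The identification of (4.3) with the true Type I coupling rests on heterotic/Type I duality, and a direct D1-instanton computation would test it. We have not derived its analogue for $Z_7$, nor computed the closed-string sector of models with fixed tori. Our analysis also concerns local anomalies only. It does not address constant phases or the invariance of the twisted Kähler potential.
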